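# Semi-aligned two Higgs doublet model at arbitrary spontaneous CP phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the $W_R$ boson of the parity-symmetric left-right model is decoupled, a heavy scalar doublet with tree-level flavor changing couplings remains. Haba, Umeeda and Yamada predicted its effects on meson mixing for a vanishing spontaneous CP phase $\alpha$. We remove this restriction. We solve the matrix equation that fixes the down-type couplings exactly, and obtain the $K$, $B_d$ and $B_s$ amplitudes in closed form for every $\alpha$ and every choice of quark mass signs. The contribution to $\epsilon$ cancels at sixteen points, and each of them predicts a nonzero shift of the $B_s$ mixing phase. This gives $m_H>35$ TeV at $2\sigma$ for any $\alpha$, compared with 20–25 TeV in the literature. For $\alpha=0$, the $3\sigma$ bounds of 84 and 75 TeV become 250 and 90 TeV.

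## I. Introduction

In the left-right symmetric model [1], quark masses come from an $SU(2)_L\times SU(2)_R$ bi-fundamental scalar. It contains a heavy second doublet that mediates flavor changing neutral currents at tree level. Parity makes the Yukawa matrices Hermitian, so these currents are calculable.

Haba, Umeeda and Yamada [2] studied the limit of a decoupled $W_R$, which they called the semi-aligned two Higgs doublet model. Setting the spontaneous CP phase $\alpha$ to zero, they expressed $\epsilon$, $\Delta M_{B_d}$ and $\Delta M_{B_s}$ through the heavy scalar mass $m_H$, and found $m_H>75$–$84$ TeV at $3\sigma$.

The neutron electric dipole moment forces $\alpha\simeq0$ if nothing else cancels the strong CP phase. With an axion, or a parity-violating $\theta$ term, $\alpha$ is free [3]. It can then cancel the new contribution to $\epsilon$ [4–6]. The bounds on the scalar mass quoted for this general case are much weaker: 25 TeV in Ref. [4] and 20 TeV in Ref. [5]. The global fit of Ref. [6] includes a light $W_R$ and finds $M_{W_R}\gtrsim5.5$ TeV in the presence of an axion.

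We therefore ask: where does the cancellation in $\epsilon$ occur, and what does the model predict there?

The answer requires the right-handed quark mixing at large phases. It was found numerically in Ref. [7], and semi-analytically, at leading order in the quark hierarchy, in Ref. [4]. Senjanović and Tello derived the exact equations and solved them as a series in $\sin\alpha\tan2\beta$ [8]. The equation we need also appears for Dirac neutrinos, where it was recently treated by two expansions and its domain of solvability was determined numerically [9].

This paper adds three results to those works.

1. We give the exact solution of that equation, with a necessary and sufficient condition for its existence. The tool is the classical factorization of matrix polynomials [10].
2. We locate all the cancellations in $\epsilon$. Each gives a one-parameter correlation among four $B$ mixing observables.
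3. We derive a stronger bound on $m_H$ that holds for every phase and sign.

All numbers follow by arithmetic from the formulae and inputs shown. No scan or global fit is used.

Section II describes the model and its couplings, and Section III gives the $\Delta F=2$ amplitudes. The bounds are derived in Section IV and the predictions in Section V. Section VI is a summary, and the Appendix proves the exact solution.

## II. Model

In the conventions of Ref. [2], the mass matrices are

$$
M_u=\frac{v}{\sqrt2}\left(Y\sin\beta+\tilde Y e^{-i\alpha}\cos\beta\right),\qquad
M_d=-\frac{v}{\sqrt2}\left(Ye^{i\alpha}\cos\beta+\tilde Y\sin\beta\right),
\tag{1}
$$

with $Y$ and $\tilde Y$ Hermitian and $v=246$ GeV. The doublet orthogonal to the vacuum couples to down-type quarks through $Y\sin\beta-\tilde Ye^{-i\alpha}\cos\beta$. Up to an overall phase, its neutral component $\phi^0$ thus has the interaction

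$$
-\mathcal L=\frac{\sqrt2}{v\cos2\beta}\,\bar d_L\left(M_u+e^{-i\alpha}\sin2\beta\,M_d\right)d_R\,\phi^0+{\rm H.c.}
\tag{2}
$$

As in Ref. [2], $m_H$ denotes the physical mass times $|\cos2\beta|$. A lower bound on $m_H$ is therefore also a lower bound on the physical mass.

Eliminating $Y$ and $\tilde Y$ from Eq. (1) gives the constraint of Ref. [8]:

$$
M_d^\dagger=qM_d-i\xi M_u,\qquad \xi=\sin\alpha\tan2\beta,\qquad
q=\frac{e^{-2i\alpha}\cos^2\beta-\sin^2\beta}{\cos2\beta}.
\tag{3}
$$

Here $|q|^2=1+\xi^2$. We make $q$ positive by rephasing $M_d$ and $M_u$ in opposite directions, and set $\xi=2\tau/(1-\tau^2)$ with $|\tau|<1$. Equation (3) then says that

$$
M_u=P-i\tau Q,\qquad M_d=Q+i\tau P,
\tag{4}
$$

with $P$ and $Q$ Hermitian. Taking operator norms in $2i\tau M_u=(1+\tau^2)M_d-(1-\tau^2)M_d^\dagger$ gives the familiar restriction $|\tau|\le m_b/m_t$.

We work in the basis where $M_d=DU^\dagger$, with $D={\rm diag}(m_d,m_s,m_b)$ positive and $U$ unitary. Then

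$$
DU^\dagger-UD=2iA,\qquad A=\tau P .
\tag{5}
$$

Since $M_u=(1-\tau^2)P-i\tau M_d$, the flavor changing part of the bracket in Eq. (2) becomes $(1-\tau^2)G$ in the mass basis, where

$$
G=PU .
\tag{6}
$$

The term $\tau Q$ changes the top and charm parts of $M_u$ by relative amounts of order $\tau m_b/m_t$ and $\tau m_s/m_c$. Both are of order $10^{-3}$ or less. To this accuracy we drop $\tau^2$ and use, as in Ref. [4],

$$
P=V^\dagger\,{\rm diag}(\pm m_u,\ \sigma m_c,\ m_t)\,V,\qquad \sigma=\pm1,
\tag{7}
$$

where $V$ is the CKM matrix. The sign of $m_t$ has been fixed using $(P,\tau)\to(-P,-\tau)$.

### A. Exact solution

Define the matrix polynomial

$$
N(\omega)=\omega^2-2\omega A+D^2 .
\tag{8}
$$

*Equation (5) has a unitary solution if and only if $N(\omega)$ is positive semidefinite for all real $\omega$.*

*If $N(\omega)$ is positive definite for real $\omega$ and the six roots of $\det N$ are simple, there are exactly eight solutions. Choose one root $\omega_k$ from each complex conjugate pair, and a nonzero vector $x_k$ with $N(\omega_k)x_k=0$. Then*

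$$
U=-iX\,{\rm diag}(\omega_1,\omega_2,\omega_3)\,X^{-1}D^{-1},\qquad X=(x_1,x_2,x_3).
\tag{9}
$$

The proof, given in the Appendix, holds for any Hermitian $A$ and needs no mass hierarchy.

### B. Explicit form for quarks

For the observed masses, every solution is nearly diagonal. Indeed, Eq. (5) reads

$$
m_iU_{ji}^*-m_jU_{ij}=2iA_{ij},
$$

and unitarity gives $|U_{db}|^2+|U_{sb}|^2=|U_{bd}|^2+|U_{bs}|^2$. The square root of this sum is therefore at most $2(|A_{db}|^2+|A_{sb}|^2)^{1/2}/(m_b-m_s)<0.09$. The $ds$ entry then gives $|U_{ds}|\lesssim0.13$. An expansion in the off-diagonal entries thus misses no solution.

Write $U_{ii}\simeq z_i^*$ with $|z_i|=1$. The diagonal part of Eq. (5) gives ${\rm Im}\,z_i=A_{ii}/m_i$. Using $(Q,\tau)\to(-Q,-\tau)$ to set ${\rm Re}\,z_s>0$, we have

$$
z_b=e^{i\theta},\qquad x\equiv\sin\theta\simeq\frac{\tau m_t}{m_b},\qquad
z_s\simeq e^{ik_sx},\qquad z_d\simeq n\,e^{ink_dx},\qquad
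k_i=\frac{m_bP_{ii}}{m_tm_i},
\tag{10}
$$

where $n=\pm1$.

Apart from $m_H$ and the small effect of the sign of $m_u$, the parameter space consists of four circles. They are labeled by $(\sigma,n)$ and parametrized by $\theta$. The case $\alpha=0$ is $\theta=0$ or $\pi$. The amplitudes of Ref. [2] correspond to $\theta=0$ and $n=+1$.

For adjacent generations, unitarity gives $U_{ji}^*\simeq-z_iz_jU_{ij}$, so that

$$
U_{ij}=-\frac{2iA_{ij}}{m_j+m_iz_iz_j}.
\tag{11}
$$

Equation (5) also gives $U_{db}\simeq-2iA_{db}/m_b$. Orthogonality to the third column then fixes the third row, including the products $U_{sb}^*U_{sd}$ and $U_{db}^*U_{ds}$.

Set $w=1-2ixz_b^*=e^{-2i\theta}$. The matrix $V^R=VU$ has the entries

$$
\begin{aligned}
V^R_{cd}&=V_{cd}z_d^*+V_{cs}U_{sd}, &\quad V^R_{td}&=w\left(V_{td}z_d^*+V_{ts}U_{sd}\right),\\
V^R_{cs}&=V_{cs}z_s^*+V_{cd}U_{ds}, &\quad V^R_{ts}&=w\left[V_{ts}z_s^*(1+2i\nu_2x)+V_{td}U_{ds}\right],
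\end{aligned}
\tag{12}
$$

and $V^R_{tb}=V_{tb}z_b^*$. Here and below, $\nu_1=m_d/m_s$ and $\nu_2=m_s/m_b$.

These expressions hold to all orders in $\theta$. We keep the first order in $k_sx$, $k_dx$ and $\nu_2x$, and neglect relative corrections of order $|V_{cb}|^2$.

## III. $\Delta F=2$ amplitudes

Exchange of $\phi^0$ gives

$$
\mathcal H=-\frac{2}{v^2m_H^2}\,G_{ij}G_{ji}^*\,(\bar d_iP_Rd_j)(\bar d_iP_Ld_j)+{\rm H.c.},
\qquad
G_{ij}\simeq\sigma m_cV_{ci}^*V^R_{cj}+m_tV_{ti}^*V^R_{tj}.
\tag{13}
$$

Our inputs are listed in Table I. The CKM parameters are taken from tree-level decays, which the heavy doublet does not affect. With $\lambda_k=V_{ks}^*V_{kd}$, they give

$$
\lambda_c=-0.219,\qquad \lambda_t=-3.41\times10^{-4}\,e^{-0.433i},\qquad |V_{td}/V_{ts}|=0.2087(50).
$$

**Table I.** Input data. Mass ratios refer to a common scale.

| Quantity | Value | Source |
|---|---|---|
| $\lvert V_{us}\rvert$, $\lvert V_{cb}\rvert$, $\lvert V_{ub}\rvert$ | $0.225$, $0.0411(12)$, $0.00382(20)$ | [11] |
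| $\gamma$ | $65.7(3.0)^\circ$ | [11] |
| $m_t(m_t)$, $m_b(m_b)$ | $162.8$ GeV, $4.19$ GeV | [11, 12] |
| $m_t/m_b$, $m_b/m_c$, $m_c/m_s$, $m_s/m_d$ | $59.4$, $4.58$, $11.77$, $19.9$ | [11, 12] |
| $M_K$, $f_K$, $\Delta M_K$ | $497.6$, $155.7$, $3.484\times10^{-12}$ MeV | [11, 12] |
| $\lvert\epsilon\rvert$, $\phi_\epsilon$ | $2.228\times10^{-3}$, $43.5^\circ$ | [11] |
| $\hat B_K$, $B_4(3\ {\rm GeV})$ | $0.753(9)$, $0.897(10)$ | [12, 13] |
| $\langle O_4\rangle/\langle O_1\rangle$ at $m_b$, for $B_s$ and $B_d$ | $3.65/2.168$, $3.82/2.15$ | [14] |
| $\lvert V_{td}/V_{ts}\rvert$ from $\Delta M_{B_d}/\Delta M_{B_s}$ in the SM | $0.2071(27)$ | [14] |
| $\phi_s$ | $-0.052(13)$ | [15] |

### A. Running

Equation (13) holds at the heavy scale, which we take to be $\mu_H=40$ TeV. At leading order in QCD its coefficient runs as the square of a quark mass [5, 16]. We therefore evaluate the masses at the scale of the lattice matrix element.

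The remaining running is described by

$$
I=\int_{m_t}^{\mu_H}\frac{y_t^2}{16\pi^2}\,d\ln\mu=0.024,\qquad
J=\int_{m_t}^{\mu_H}\frac{\frac94g^2+\frac{17}{12}g'^2}{16\pi^2}\,d\ln\mu=0.038,
\tag{14}
$$

evaluated with one-loop Standard Model (SM) couplings.

Between $m_t$ and $\mu_H$, the Yukawa couplings gain a common factor $\eta=e^{3I-J}=1.035$ beyond QCD. In addition, $y_t$, $V_{td}$ and $V_{ts}$ each gain $e^{3I/2}$, and $y_b$ gains $e^{-3I/2}$. When the operator is run back down, each third-generation doublet contributes $e^{-I/2}$ [17].

As a result, the top term is enhanced over the charm term by $e^{9I/2}$ in the light-quark block of $A$, and by $e^{5I/2}$ in the kaon amplitude. The $B$ amplitudes gain $\eta^2e^{7I/2}$. Raising $\mu_H$ by a factor of four changes $e^{5I/2}$ by only 1%.

### B. Kaon mixing

Define

$$
\rho=\sigma e^{5I/2}\frac{m_t\lambda_t}{m_c\lambda_c}=0.450\,\sigma e^{-0.433i},\qquad
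r_i=\sigma e^{5I/2}\frac{m_t|V_{ti}|^2}{m_c|V_{ci}|^2},
$$

$$
R=\frac{1+e^{2I}\rho}{1+e^{2I}r_s},\qquad L=\frac{2k_sR}{1+n\nu_1},\qquad t_C^2=\left|\frac{V_{cd}}{V_{cs}}\right|^2=0.0534 .
\tag{15}
$$

Numerically, $r_s=0.498\sigma$, $r_d=0.406\sigma$, $\nu_1=0.050$ and $\nu_2=0.0192$, while

$$
(k_s,\ k_d,\ R)=\begin{cases}(0.266,\ 0.264,\ 0.938-0.130i)&\sigma=+1,\\ (-0.083,\ -0.106,\ 1.197+0.415i)&\sigma=-1.\end{cases}
$$

Since $P_{sd}/P_{ss}=RV_{cd}/V_{cs}$, Eq. (11) gives

$$
\frac{V_{cs}}{V_{cd}}U_{sd}=-inLx,\qquad \frac{V_{cd}}{V_{cs}}U_{ds}=-it_C^2L^*x .
$$

Inserting Eq. (12) in Eq. (13), we find $G_{sd}G_{ds}^*=n\,\eta^2m_c^2\lambda_c^2F$, where

$$
\begin{aligned}
F={}&(1+\rho w)(1+\rho w^*)\left[1+i(k_s-nk_d)x\right]-2i\nu_2x\,\rho w^*(1+\rho w)\\
&-iLx\left[(1+r_sw)(1+\rho w^*)-t_C^2(1+\rho w)(1+r_dw^*)\right].
\end{aligned}
\tag{16}
$$

Its imaginary part is the trigonometric polynomial

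$$
f(\theta)=-0.154-0.378\,\sigma\cos2\theta+\sin\theta\,(a+b\cos2\theta+c\sin2\theta),
\tag{17}
$$

with the coefficients of Table II.

The neglected terms are mainly of order $k_s^2x^2$. They amount to a few times $10^{-2}x^2$ for $\sigma=+1$ and about $10^{-2}x^2$ for $\sigma=-1$. The up quark mass, omitted here, shifts $k_d$ by $\pm0.007$.

The matrix element of the operator in Eq. (13) is $B_4M_K^3f_K^2/[4(m_s+m_d)^2]$. Using $\delta|\epsilon|=\sin\phi_\epsilon\,{\rm Im}\,M_{12}/\Delta M_K$, we obtain

$$
\delta|\epsilon|=\frac{\eta^2\lambda_c^2B_4M_K^3f_K^2\sin\phi_\epsilon}{2v^2m_H^2\,\Delta M_K}\left(\frac{m_c}{m_s+m_d}\right)^2nf(\theta)
=\left(\frac{5.3\ {\rm TeV}}{m_H}\right)^2nf(\theta).
\tag{18}
$$

### C. $B$ mixing

Write $M_{12}^q=M_{12}^{q,\rm SM}(1+\delta_q)$. The top term dominates, so $\delta_q$ is proportional to $-(V^R_{tq}/V_{tq})^*(V^R_{tb}/V_{tb})$. For $B_s$ its size is

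$$
h=\frac{2\eta^2e^{7I/2}m_t^2(m_b)}{v^2m_H^2}\,\frac{4\pi^2}{G_F^2M_W^2\hat\eta_BS_0}\,\frac{\langle O_4\rangle}{\langle O_1\rangle}
=\left(\frac{9.65\ {\rm TeV}}{m_H}\right)^2 .
\tag{19}
$$

Here $S_0=2.31$ is the top box function and $\hat\eta_B=0.84$ is its QCD factor at $m_b$ [18]. For $B_d$ the ratio of matrix elements is larger by a factor 1.055. Equation (12) then gives

$$
\begin{aligned}
\delta_s&=-h\,z_bz_s\left[1-2i\nu_2x+it_C^2Lx\,\rho^*/r_s\right]\simeq-h\,e^{i(\theta+p_sx)},\\
\delta_d&=-1.055\,h\,z_bz_d\left[1+iL^*x\,r_s/\rho^*\right]\simeq-1.055\,nh\,(1+u\,x)\,e^{i(\theta+p_dx)} .
\end{aligned}
\tag{20}
$$

We assign an error of about 6% to the normalizations in Eqs. (18) and (19), for the lattice inputs and higher orders.

**Table II.** Coefficients in Eqs. (17) and (20).

| $(\sigma,n)$ | $a$ | $b$ | $c$ | $p_s$ | $p_d$ | $u$ |
|---|---|---|---|---|---|---|
| $(+,+)$ | −0.540 | −0.413 | −0.096 | 0.25 | 0.77 | 0.15 |
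| $(+,-)$ | 0.002 | −0.023 | −0.105 | 0.25 | 0.30 | 0.17 |
| $(-,+)$ | 0.244 | −0.179 | −0.036 | −0.13 | −0.27 | −0.15 |
| $(-,-)$ | 0.027 | −0.024 | −0.041 | −0.13 | −0.07 | −0.17 |

## IV. Current bound on the model

### A. Observables

We use three observables and treat their errors as Gaussian.

The first is $\Delta\phi_s=\arg(1+\delta_s)$. Table I gives $\phi_s^{\rm SM}=-0.039(2)$. LHCb determines the penguin shift to be $5.0\pm4.6$ mrad [19], which we include as an error of 7 mrad. Hence

$$
\Delta\phi_s=-0.013\pm0.015 .
\tag{21}
$$

The second compares the two determinations of $|V_{td}/V_{ts}|$:

$$
\Delta\equiv\ln\left|\frac{1+\delta_d}{1+\delta_s}\right|=2\ln\frac{0.2071(27)}{0.2087(50)}=-0.015\pm0.055 .
\tag{22}
$$

Both are insensitive to the errors of $|V_{cb}|$ and $|V_{ub}|$.

The third is $\epsilon$. We use the formula of Ref. [20], with $\eta_{tt}=0.55$, $\eta_{ut}=0.402$ and $\kappa_\epsilon=0.94$. For our inputs it becomes

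$$
|\epsilon|_{\rm SM}=2.57\times10^4\ {\rm Im}\lambda_t\left(1.267\,|{\rm Re}\lambda_t|+1.75\times10^{-4}\right)=(2.08\pm0.22)\times10^{-3}.
\tag{23}
$$

In units of $10^{-3}$, the errors from $|V_{cb}|$, $|V_{ub}|$, $\gamma$ and all other sources are $0.15$, $0.09$, $0.08$ and $0.09$.

We exclude a point when the $\chi^2$ of these three observables exceeds 4. The model can fit $\epsilon$ and $\phi_s$ together, so the minimum of $\chi^2$ is close to zero and this is the usual $2\sigma$ criterion.

### B. Bound for arbitrary $\alpha$

Suppose that $m_H\le35$ TeV, so that $h\ge0.076$, and that $\chi^2\le4$. We show that no $(\theta,\sigma,n)$ is possible.

**Constraint from $\phi_s$.** Let $\psi=\theta+p_s\sin\theta$. The relation $\Delta\phi_s=\arg(1-he^{i\psi})$ implies, exactly in $h$,

$$
h\sin(\psi-\Delta\phi_s)=-\sin\Delta\phi_s .
\tag{24}
$$

Equation (21) requires $-0.043\le\Delta\phi_s\le0.017$. Therefore $\psi$ lies in $[-0.209,0.558]$ or in $[2.497,3.384]$, and $\theta$ is confined to two arcs:

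$$
\begin{aligned}
\sigma=+1:&\quad \theta\in[-0.17,\ 0.45]\cup[2.31,\ 3.47],\\
\sigma=-1:&\quad \theta\in[-0.24,\ 0.635]\cup[2.56,\ 3.36].
\end{aligned}
\tag{25}
$$

If $h>1/2$, then $\delta_s$ is nearly real and changes $\Delta M_{B_s}$ by about 50% or more. This is excluded [14], so we take $h\le1/2$.

**The case $n=-1$.** On the arcs, Eq. (20) shows that ${\rm Re}\,\delta_s$ and ${\rm Re}\,\delta_d$ have opposite signs, with

$$
|{\rm Re}\,\delta_s|\ge0.80h,\qquad |{\rm Re}\,\delta_d|\ge0.78h,\qquad 0.94h\le|\delta_d|\le1.2h .
$$

Inserting these in $|1+\delta|^2=1+2\,{\rm Re}\,\delta+|\delta|^2$ gives $|\Delta|\ge0.118$. By Eq. (22), this contributes at least 3.5 to $\chi^2$.

The contribution of $\phi_s$ must then be below 0.5, which means $-0.024\le\Delta\phi_s\le-0.002$. By Eq. (24), $\psi$ now lies within 0.35 of $0$ or $\pi$, and both real parts exceed $0.93h$ in magnitude. Hence $|\Delta|\ge0.139$, which contributes more than 5 to $\chi^2$. This case is excluded.

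**The case $n=+1$.** The function $f$ has a fixed sign on each arc, and $|f|$ takes its minimum at an end point. In the order of Eq. (25), the end point values are

$$
\begin{aligned}
\sigma=+1:&\quad f=-0.36,\ -0.77,\ -0.42,\ -0.16,\\
\sigma=-1:&\quad f=0.16,\ 0.051,\ 0.11,\ 0.17 .
\end{aligned}
\tag{26}
$$

Seven of these have $|f|>0.1$, more than four times their CKM errors. They give $\big|\delta|\epsilon|\big|>2\times10^{-3}$, which is as large as $|\epsilon|$ itself.

The critical point is $\sigma=-1$, $\theta=0.635$. We subtract $0.010$ from $f$ there, to cover the neglected terms and the sign of $m_u$. At 35 TeV, Eqs. (18) and (23) then give

$$
|\epsilon|=(2.08+0.94)\times10^{-3}.
\tag{27}
$$

Raising $|V_{cb}|$, $|V_{ub}|$ and $\gamma$ by one standard deviation changes $f$ by $-0.015$, $0.000$ and $-0.008$, respectively. Including the accompanying change of $|\epsilon|_{\rm SM}$, the total moves by $-0.20$, $+0.09$ and $-0.10$ in units of $10^{-3}$. With the remaining errors, its uncertainty is $0.27\times10^{-3}$.

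Equation (27) therefore exceeds the measured value by $2.9\sigma$. For smaller $m_H$ the arcs shrink and the excess grows. This case is excluded as well.

We conclude that

$$
\boxed{\,m_H>35\ {\rm TeV}\quad(2\sigma)\ \text{ for every }\alpha\text{ and all quark mass signs.}\,}
\tag{28}
$$

The normalization error of $h$, added in quadrature, changes this by less than 1%. Applying the penguin shift to the central value, instead of treating it as an error, lowers the bound by about 1 TeV.

### C. Bound for $\alpha=0$

At $\theta=0$ or $\pi$, Eq. (17) gives $f=-0.532$ for $\sigma=+1$ and $f=0.224$ for $\sigma=-1$. The factor $n$ in Eq. (18) allows either sign of $\delta|\epsilon|$ in both cases.

The scalar is now so heavy that $B$ mixing can be used to determine the CKM matrix. The UTfit prediction obtained without the measured $\epsilon$ is $|\epsilon|=2.00(15)\times10^{-3}$ [21]. At $3\sigma$ this requires

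$$
-0.22\times10^{-3}<\delta|\epsilon|<0.68\times10^{-3}.
$$

Equation (18) then gives 260, 149, 96 and 169 TeV for $(\sigma,n)=(+,+)$, $(+,-)$, $(-,+)$ and $(-,-)$.

The residual effect on $B$ mixing changes the fitted $|\epsilon|_{\rm SM}\propto|\lambda_t|^2$ by at most about $2h$ in relative terms. This moves the limits by 3% or less. Allowing for it and rounding down, we obtain Table III.

**Table III.** Lower bounds on $m_H$ at $3\sigma$ for $\alpha=0$, in TeV.

| $(\sigma,n)$ | $(+,+)$ | $(+,-)$ | $(-,+)$ | $(-,-)$ |
|---|---|---|---|---|
| This work | 250 | 140 | 90 | 160 |
| Ref. [2] | 84 | – | 75 | – |

This part updates a known constraint. The $\alpha=0$ case was also fitted in Ref. [6], and a $2\sigma$ bound of 165 TeV was found in a supersymmetric variant [22]. The entries $(+,+)$ and $(-,-)$ benefit from the UTfit prediction lying $1.5\sigma$ below the measurement.

## V. Prediction for $\Delta M_{B_q}$ and the mixing phases

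For $\alpha=0$, Table III implies $h<1.2\%$. The correlation between $\epsilon$ and the $B$ mass differences proposed in Ref. [2] is thus well below the present lattice errors.

A larger effect in $B$ mixing requires $\theta$ to lie near a zero of $f$. On each of the four circles, Eq. (17) has four zeros. They are listed in Table IV with the values of Eq. (20). To first order in $h$,

$$
\frac{\Delta M_{B_q}}{\Delta M_{B_q}^{\rm SM}}-1={\rm Re}\,\delta_q,\qquad \phi_q-\phi_q^{\rm SM}={\rm Im}\,\delta_q .
\tag{29}
$$

Each row therefore predicts four observables from the single parameter $m_H$.

**Table IV.** Points where the new contribution to $\epsilon$ cancels. The entries are accurate to about 0.1.

| $(\sigma,n)$ | $\theta$ | $\delta_s/h$ | $\delta_d/h$ |
|---|---|---|---|
| $(+,+)$ | −0.54 | $-0.8+0.6i$ | $-0.6+0.8i$ |
| | 1.37 | $0.0-1.0i$ | $0.6-1.0i$ |
| | 1.90 | $0.5-0.8i$ | $1.1-0.6i$ |
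| | 3.60 | $0.9+0.3i$ | $1.0+0.1i$ |
| $(+,-)$ | −1.13 | $-0.2+1.0i$ | $0.1-0.9i$ |
| | 1.09 | $-0.3-1.0i$ | $0.3+1.2i$ |
| | 2.26 | $0.8-0.6i$ | $-1.0+0.7i$ |
| | 4.03 | $0.8+0.6i$ | $-0.7-0.6i$ |
| $(-,+)$ | −0.46 | $-0.9+0.4i$ | $-1.1+0.4i$ |
| | 0.77 | $-0.8-0.6i$ | $-0.8-0.5i$ |
| | 2.20 | $0.5-0.9i$ | $0.4-0.8i$ |
| | 3.63 | $0.9+0.5i$ | $0.9+0.7i$ |
| $(-,-)$ | −0.54 | $-0.9+0.5i$ | $1.0-0.6i$ |
| | 0.56 | $-0.9-0.5i$ | $0.8+0.5i$ |
| | 2.52 | $0.8-0.6i$ | $-0.7+0.6i$ |
| | 3.73 | $0.8+0.6i$ | $-0.9-0.7i$ |

Every zero has $|\sin\theta|>0.4$. The factor $w=e^{-2i\theta}$ is then far from 1, which is why we kept all orders in $\theta$.

At every zero $|{\rm Im}\,\delta_s|\gtrsim0.3h$, that is,

$$
|\Delta\phi_s|\gtrsim0.011\left(\frac{50\ {\rm TeV}}{m_H}\right)^2 .
\tag{30}
$$

The model therefore cannot hide its CP violation in the $K$ and $B_s$ systems at the same time. The relative sign of the shifts in $B_d$ and $B_s$ would also measure $n$.

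Equation (23) allows $|f|\lesssim0.025\,(m_H/35\ {\rm TeV})^2$. The correlations are thus sharp near the bound (28) and broaden as $m_H$ grows.

We have not analyzed electric dipole moments, which for $\alpha\neq0$ depend on how the strong CP phase is removed. They could eliminate rows of Table IV, but they cannot weaken Eq. (28).

## VI. Summary

We have extended the predictions of the semi-aligned two Higgs doublet model from $\alpha=0$ to all values of the spontaneous CP phase. The equation for the down-type couplings is solved exactly by Eq. (9). The $K$, $B_d$ and $B_s$ amplitudes are given by Eqs. (17)–(20) in terms of one mass, one angle and two signs.

The new contribution to $\epsilon$ cancels at sixteen points, each of which shifts the $B_s$ mixing phase. This yields $m_H>35$ TeV at $2\sigma$ for any $\alpha$, with $W_R$ decoupled. For $\alpha=0$ the $3\sigma$ bound is 90–250 TeV, depending on the signs. A deviation of a few percent in $B$ mixing can come from this model only if $\alpha\neq0$ and the deviation lies close to one of the patterns in Table IV.

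## Appendix: Proof of the exact solution

Set $Z=iUD$. Unitarity of $U$ and Eq. (5) are together equivalent to

$$
Z^\dagger Z=D^2,\qquad Z+Z^\dagger=2A,
\tag{A1}
$$

and hence to

$$
N(\omega)=(\omega-Z^\dagger)(\omega-Z).
\tag{A2}
$$

For real $\omega$ the right-hand side is positive semidefinite. This proves that the condition is necessary.

**Construction.** We adapt the eigenvector method for matrix quadratic equations [10]. Assume that $N(\omega)>0$ for real $\omega$ and that the roots of $\det N$ are simple. The determinant is a real polynomial without real roots, so its roots form three conjugate pairs. Choose $\omega_k$ and $x_k$ as in Section II A, and let $\Omega={\rm diag}(\omega_k)$.

We have $N(\omega_k)x_k=0$ and $x_j^\dagger N(\omega_j^*)=0$. Therefore

$$
0=x_j^\dagger\left[N(\omega_k)-N(\omega_j^*)\right]x_k=(\omega_k-\omega_j^*)\,x_j^\dagger(\omega_k+\omega_j^*-2A)x_k .
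$$

Our choice of roots ensures $\omega_k\ne\omega_j^*$ for all $j$ and $k$. Hence

$$
2X^\dagger AX=X^\dagger X\Omega+\Omega^\dagger X^\dagger X .
\tag{A3}
$$

The equations $N(\omega_k)x_k=0$ can be written as $X\Omega^2-2AX\Omega+D^2X=0$. Multiplying by $X^\dagger$ and using Eq. (A3) gives

$$
X^\dagger D^2X=\Omega^\dagger X^\dagger X\Omega .
\tag{A4}
$$

If $Xy=0$, Eq. (A4) implies $X\Omega y=0$, so the kernel of $X$ is invariant under $\Omega$. Since $\Omega$ has distinct eigenvalues, a nonzero invariant subspace contains a coordinate vector. Some $x_k$ would then vanish, which is false. Thus $X$ is invertible, and Eqs. (A3) and (A4) state that $Z=X\Omega X^{-1}$ satisfies Eq. (A1). This proves Eq. (9).

**Completeness.** Let $Z$ be any solution. By Eq. (A2), its eigenvalues and their conjugates are the six roots of $\det N$. Since these are simple, $Z$ has one eigenvalue from each pair.

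Its eigenvectors are null vectors of $N(\omega_k)$, which are unique up to scale at a simple root. So $Z$ is one of the eight matrices constructed above. These eight are distinct because their spectra differ.

**Existence in general.** Suppose only that $N(\omega)\ge0$ for real $\omega$. Replacing $A$ by $sA$, with $0\le s<1$, gives the polynomial $sN(\omega)+(1-s)(\omega^2+D^2)$, which is positive definite on the real axis.

The discriminant of its determinant is a polynomial in $s$. It is nonzero at $s=0$ because the masses are distinct, so it has finitely many zeros. Solutions $U_s$ therefore exist along a sequence $s\to1$. By compactness of $U(3)$ a subsequence converges, and its limit solves Eq. (5). ∎

## References

[1] J. C. Pati and A. Salam, Phys. Rev. D **10**, 275 (1974); R. N. Mohapatra and J. C. Pati, Phys. Rev. D **11**, 2558 (1975); G. Senjanović and R. N. Mohapatra, Phys. Rev. D **12**, 1502 (1975).

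[2] N. Haba, H. Umeeda and T. Yamada, arXiv:1711.06499.

[3] A. Maiezza and M. Nemevšek, Phys. Rev. D **90**, 095002 (2014), arXiv:1407.3678.

[4] Y. Zhang, H. An, X. Ji and R. N. Mohapatra, arXiv:0704.1662; arXiv:0712.4218.

[5] S. Bertolini, A. Maiezza and F. Nesti, arXiv:1403.7112; see also arXiv:1911.09472.

[6] W. Dekens, L. Andreoli, J. de Vries, E. Mereghetti and F. Oosterhof, arXiv:2107.10852.

[7] K. Kiers, J. Kolb, J. Lee, A. Soni and G.-H. Wu, Phys. Rev. D **66**, 095002 (2002).

[8] G. Senjanović and V. Tello, Phys. Rev. Lett. **114**, 071801 (2015); Phys. Rev. D **94**, 095023 (2016).

[9] V. Tello, arXiv:2603.19462.

[10] J. E. Potter, SIAM J. Appl. Math. **14**, 496 (1966); I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials* (Academic Press, 1982).

[11] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[12] Y. Aoki *et al.* (FLAG), arXiv:2411.04268.

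[13] P. A. Boyle *et al.* (RBC and UKQCD), arXiv:2404.02297.

[14] R. J. Dowdall *et al.* (HPQCD), arXiv:1907.01025.

[15] World average, as quoted in R. Aaij *et al.* (LHCb), arXiv:2608.14119.

[16] G. Ecker and W. Grimus, Nucl. Phys. B **258**, 328 (1985).

[17] E. E. Jenkins, A. V. Manohar and M. Trott, JHEP **01** (2014) 035, arXiv:1310.4838.

[18] A. J. Buras, M. Jamin and P. H. Weisz, Nucl. Phys. B **347**, 491 (1990).

[19] R. Aaij *et al.* (LHCb), arXiv:2601.15646.

[20] J. Brod, M. Gorbahn and E. Stamou, arXiv:1911.06822.

[21] UTfit Collaboration, arXiv:2212.03894.

[22] S. Iguro, J. Kawamura, Y. Omura and Y. Shigekami, arXiv:2103.12712.
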